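\documentclass[12pt]{amsart}

\usepackage[arrow,matrix]{xy}
\usepackage{amssymb}

\DeclareMathOperator{\gp}{gp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\cone}{cone}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cc}{\mathfrak c}
\newcommand{\tK}{\widetilde K}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}
\newcommand{\DD}{\mathbf D}
\newcommand{\E}{\mathcal E}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title[Nilpotence in $K$-theory of toric varieties]
{A short proof of nilpotence in higher $K$-theory of toric varieties}
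\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}\label{INTRO}

\subsection{Statements}
Let $M$ be a commutative, cancellative, torsion free monoid and $R$ a
ring. Multiplication by a natural number $c$ on $M$ induces an
endomorphism $c_*$ of $K_i(R[M])$. Suppose $R$ is regular and $M$ has no
non-trivial units. The group $K_i(R[M])$ can be larger than $K_i(R)$.
Gubeladze's \emph{nilpotence conjecture} \cite[Conjecture 1.1]{Gu2} says
that each of its elements is carried into $K_i(R)$ by a long enough
composite of maps $c_*$ with $c\geq2$.

The paper \cite{Gu2} has two main results. The first (Theorem 9.3 there)
comes within one monomial of an inductive step for the conjecture, called
\emph{pyramidal descent}. The second (Theorem 11.1 there) proves the
conjecture, and a projective analogue, for cones over iterated pyramids
and bipyramids when $R$ is a field algebraic over $\QQ$.

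Gubeladze later settled the conjecture for fields of characteristic $0$
\cite{Gu3} and for regular $\QQ$-algebras \cite{Gu4}. Corti\~nas,
Haesemeyer, Walker and Weibel found a second proof for fields of
characteristic $0$ \cite{CHWW1}. They extended it to regular rings
containing a field \cite{CHWW2} and then to all commutative regular rings
\cite{CHWW3}. Their method combines resolution of singularities, $cdh$
descent, and the comparison of $K$-theory with cyclic homology and, outside
characteristic $0$, with topological cyclic homology.

Here we give a short proof of the whole conjecture which needs none of
these tools and does not distinguish between characteristics. For a
sequence $\cc=(c_1,c_2,\dots)$ of integers $\geq2$ put
$$
M^{\cc}=\bigcup_{j}\frac{M}{c_1\cdots c_j}\subset\QQ\otimes\gp(M),
$$
and let $U(M)$ be the group of units of $M$. An associative ring $R$ is
\emph{$K$-regular} if $K_i(R)=K_i(R[T_1,\dots,T_n])$ for all $i\in\ZZ$ and
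all $n$. Regular rings are $K$-regular.

\begin{theorem}\label{main}
Let $R$ be a $K$-regular ring and $M$ a commutative, cancellative, torsion
free monoid. For every sequence $\cc$ and every $i\in\ZZ$ the map
$$
K_i(R[U(M)^{\cc}])\to K_i(R[M^{\cc}])
$$
is an isomorphism. In particular, if $U(M)=0$ and $x\in K_i(R[M])$, then
$(c_1\cdots c_j)_*(x)\in K_i(R)$ for $j\gg0$.
\end{theorem}

Both main results of \cite{Gu2}, including the projective case, are deduced
from this in \S\ref{TORIC}. Certain $K$-regular coefficient rings are
already allowed in \cite[Theorem 0.1]{CHWW3}, under extra hypotheses such
as flatness over a commutative regular base. We do not need those
hypotheses.

\subsection{The method}
To a cone $C$ we attach the monoid $H(C)$ consisting of $0$ and the
interior points of $C$ in the dense group $(\ZZ^n)^{\cc}$. The key
observation is that for \emph{any} inclusion of cones $C\subset C'$ the map
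$R[H(C)]\to R[H(C')]$ is a homological epimorphism. The reason is that the
relevant Tor groups are the homology groups of posets which are dense in
convex sets. Excision then gives a Mayer--Vietoris sequence for the four
cones
$$
C,\qquad C+\RR_+t,\qquad C-\RR_+t,\qquad C+\RR t.
$$
The last cone contains a line, so its reduced $K$-groups vanish by
induction on the rank. Hence the reduced $K$-groups of $C+\RR_+t$ are
direct summands of those of $C$. This is pyramidal descent. We start from a
cone spanned by a lattice basis and adjoin rays one at a time.

Much of this framework is Gubeladze's: growing a cone by pyramids
\cite{Gu1}, the interior monoids and the removal of faces by excision
\cite[\S3]{Gu2}, and the two charts attached to $t$ and $-t$
\cite[\S7]{Gu2}. We reprove what we use. The new steps are
Lemma~\ref{tor}(b) and Proposition~\ref{cut}, which take the place of
\S\S4--11 of \cite{Gu2}. Their closest relative known to us is the
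description, due to Vaintrob \cite{V} and Kuwagaki--Zhang \cite{KZ}, of
almost modules over the algebra of a real cone as sheaves with
microsupport in the dual cone. That description, and the Tor-independence
of perfect rings in \cite{BS}, suggest that such statements should hold.
Neither is used in the proof.

\subsection{Contents}
The proof of Theorem~\ref{main} consists of two geometric lemmas
(\S\ref{GEOM}), their consequences for excision (\S\ref{EXCI}), and an
induction (\S\ref{PYRAM}). In \S\ref{TORIC} we treat non-affine varieties
and recover the statements of \cite{Gu2}. We rely on one general excision
theorem, due to Tamme, and \S\ref{MV} recalls its short derivation from the
localization theorem.

\subsection{Preliminaries}\label{prel}
Rings are associative with $1$. Monoids are commutative, cancellative and
torsion free, and are written additively. The sequence $\cc$ is fixed
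throughout. We write $\inte$ for the relative interior of a convex set.

The groups $K_i$, $i\in\ZZ$, are those of Quillen and Bass. We use the
following standard facts \cite{Q}, \cite[Chapters III--V]{W}. The functors
$K_i$ commute with filtered colimits. Regular noetherian rings are
$K$-regular. For every ring $S$ the Fundamental Theorem gives a natural
decomposition
$$
K_i(S[T^{\pm1}])=K_i(S)\oplus K_{i-1}(S)\oplus NK_i(S)\oplus NK_i(S),
$$
where $NK_i(S)=K_i(S[T])/K_i(S)$. Taking $S=R[T_1,\dots,T_n]$ shows that
$R[T^{\pm1}]$ is $K$-regular when $R$ is. By induction and passage to the
limit, so is $R[G]$ for every torsion free abelian group $G$.

\section{Geometry of monoids}\label{GEOM}

Let $L$ be a free abelian group of finite rank and $V=\RR\otimes L$. Since
all $c_j\geq2$, the subgroup $L^{\cc}$ is dense in $V$. By an
\emph{$L$-cone} we mean a rational polyhedral convex cone $C\subset V$
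which spans $V$ and is different from $V$. It may contain lines. Put
$$
H(C)=\{0\}\cup\big(\inte(C)\cap L^{\cc}\big).
$$
As $0\notin\inte(C)$, this is a monoid without non-trivial units. It has
non-zero elements arbitrarily close to $0$.

Now let $M$ be a finitely generated monoid. For a face $F$ of the cone
$\RR_+M\subset\RR\otimes\gp(M)$ put $L_F=\gp(M\cap F)$. The smallest face
is a linear subspace, and every other face $F$ is an $L_F$-cone. The
following lemma is well known; compare \cite[Lemmas 2.3 and 3.2]{Gu2}.

\begin{lemma}\label{interior}
For every face $F$ we have $M^{\cc}\cap\inte(F)=L_F^{\cc}\cap\inte(F)$. If
$F$ is the smallest face, then $L_F=U(M)$ and $M^{\cc}\cap F=U(M)^{\cc}$.
\end{lemma}

\begin{proof}
The inclusion $\subset$ is clear. For the other one it is enough to show
that $v\in L_F\cap\inte(F)$ implies $cv\in M$ for all large integers $c$.
Let $m_1,\dots,m_s$ generate $M\cap F$. They span the cone $F$. So we can
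write $v=\sum a_lm_l$ with $a_l\in\ZZ$, and $dv=\sum b_lm_l$ with positive
integers $d$ and $b_l$. If $c=qd+r$ with $0\leq r<d$, then
$cv=\sum(qb_l+ra_l)m_l$, which is in $M$ for large $q$.

The smallest face $F$ contains $U(M)$ and equals $\inte(F)$. For
$m\in M\cap F$ we may thus take $v=-m$, and $-cm\in M$ shows that $m$ is a
unit.
\end{proof}

A poset is called contractible if its nerve is. We use the standard fact
that order preserving maps $f,g$ between two posets are homotopic if
$f(x)\leq g(x)$ for all $x$ \cite[\S1]{Q}.

\begin{lemma}\label{poset}
Let $C\subset C'$ be $L$-cones and $m\in H(C')$. Order the set
$$
P_m=\{x\in H(C')\mid m-x\in H(C')\}
$$
by declaring $x\leq y$ if $y-x\in H(C)$. Then $P_m$ is contractible.
\end{lemma}

\begin{proof}
Since $P_0$ is a point, assume $m\neq0$. Then
$$
P_m=\{0,m\}\cup(W\cap L^{\cc}),\qquad W=\inte(C')\cap(m-\inte(C')).
$$
The set $W$ is open and convex, and it contains $m/2$. For $x,y\in V$ write
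$x\prec y$ if $y-x\in\inte(C)$. This is an open condition, and on $P_m$ it
is the strict order.

It suffices to show that the inclusion of any finite non-empty subposet
$Q\subset P_m$ is null-homotopic. Let $\Omega$ be the set of maps $Q\to W$
which preserve $\prec$. It is an open convex subset of $V^Q$. The maps with
values in $L^{\cc}$ form a dense subset $\Omega_0\subset\Omega$, and they
are order preserving maps $Q\to P_m$.

\emph{Step 1. The inclusion is homotopic to a member of $\Omega_0$.} Take a
small non-zero $u\in H(C)$, so that $u,m-u\in W$. Change the inclusion
first by sending $0$ to $u$, and then by sending $m$ to $m-u$ (if these
points are in $Q$). For small $u$ both new maps preserve $\prec$. Each is
comparable with the preceding map, and the last one is in $\Omega_0$.

\emph{Step 2. All members of $\Omega_0$ are homotopic.} For $g\in\Omega_0$
consider the open set
$$
\Omega_g=\{f\in\Omega\mid f(x)\prec g(x)\text{ for all }x\in Q\}.
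$$
It contains $g-u$ for small $u\in\inte(C)$, so it is not empty. These sets
cover $\Omega$: given $f$, choose $g$ close to $f+u$. If $\Omega_g$ meets
$\Omega_{g'}$, the intersection contains some $f\in\Omega_0$, and then $g$
and $g'$ are both homotopic to $f$. The claim follows because $\Omega$ is
connected.

\emph{Step 3. Some member of $\Omega_0$ is null-homotopic.} Choose
$w\in W\cap L^{\cc}$ and $w'\in W$ with $w'\prec w$. For small
$\varepsilon>0$ the map $x\mapsto w'+\varepsilon x$ is in $\Omega$ and all
its values are $\prec w$. A nearby member of $\Omega_0$ has the same
property, so it is homotopic to the constant map $w$.
\end{proof}

\section{Excision}\label{EXCI}

A ring homomorphism $A\to A'$ is called \emph{Tor-unital}, or a homological
epimorphism, if the multiplication $A'\Lotimes_AA'\to A'$ is a
quasi-isomorphism. The next theorem generalizes the excision theorems of
Suslin--Wodzicki \cite{SuW} and Suslin \cite{Su}. A proof is recalled in
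\S\ref{MV}.

\begin{theorem}[Tamme {\cite[Theorem 2 and Example 3]{T}}]\label{tamme}
Let
$$
\xymatrix{A\ar[r]\ar[d]&A'\ar[d]\\ B\ar[r]&B'}
$$
be a commutative square of rings such that
$0\to A\to A'\oplus B\to B'\to0$ is exact and $A\to A'$ is Tor-unital. Then
there is a long exact sequence, for $i\in\ZZ$,
$$
\cdots\to K_i(A)\to K_i(A')\oplus K_i(B)\to K_i(B')\to K_{i-1}(A)\to\cdots.
$$
In both sequences the map to the $B'$ term is the difference of the two
natural maps.
\end{theorem}

In this section $R$ is any ring. For an $L$-cone $C$, the augmentation
$R[H(C)]\to R$ sends the non-trivial monomials to $0$. Denote its kernel by
$I(C)$ and put
$$
\tK_i(R;C)=\Ker\big(K_i(R[H(C)])\to K_i(R)\big).
$$
We write $\tK_*(R;C)=0$ if these groups vanish for all $i\in\ZZ$.

\begin{lemma}\label{tor}
Let $C\subset C'$ be $L$-cones. The following maps are Tor-unital:
\begin{itemize}
\item[(a)] the augmentation $R[H(C)]\to R$,
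\item[(b)] the inclusion $R[H(C)]\to R[H(C')]$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $H=H(C)$, $H'=H(C')$, $A=R[H]$ and $I=I(C)$.

(a) A finite subset of $H\setminus\{0\}$ is contained in
$u+(H\setminus\{0\})$ for every small enough $u\in H\setminus\{0\}$. Hence
$I=I^2$, and $I$ is the filtered union of the principal ideals generated by
its monomials. These ideals are free $A$-modules, so $I\to A$ is a flat
resolution of $R$. Finally, $R\otimes_AI=I/I^2=0$.

(b) The bar resolution of $R[H']$ by free left $A$-modules has
$R[H\times H^q\times H']$ in degree $q$. So $R[H']\Lotimes_AR[H']$ is the
complex of $R$-chains on a simplicial set whose $q$-simplices are the
tuples
$$
(a,h_1,\dots,h_q,b)\in H'\times H^q\times H'.
$$
Its face maps add two adjacent entries. To such a tuple assign its sum $m$
and the chain
$$
a\ \leq\ a+h_1\ \leq\ \cdots\ \leq\ a+h_1+\cdots+h_q
$$
in $P_m$. This identifies the simplicial set with the disjoint union of the
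nerves of the posets $P_m$, $m\in H'$. The multiplication map collapses the
nerve of $P_m$ to the monomial $m$. By Lemma~\ref{poset} it is a
quasi-isomorphism.
\end{proof}

\begin{corollary}\label{ideal}
Suppose a ring homomorphism $R[H(C)]\to B$ maps $I(C)$ isomorphically onto
a two-sided ideal $J\subset B$. Then $\tK_*(R;C)=0$ if and only if
$K_*(B)\to K_*(B/J)$ is an isomorphism.
\end{corollary}

\begin{proof}
By Lemma~\ref{tor}(a), Theorem~\ref{tamme} applies with $A=R[H(C)]$, $A'=R$
and $B'=B/J$. Cancelling $K_*(R)$ leaves the exact sequence
$$
\cdots\to\tK_i(R;C)\to K_i(B)\to K_i(B/J)\to\tK_{i-1}(R;C)\to\cdots.
$$
\end{proof}

The next argument follows \cite[Lemma 3.4]{Gu2}.

\begin{corollary}\label{faces}
Let $M$ be a finitely generated monoid which is not a group, and let
$C=\RR_+M$. Suppose $\tK_*(R;F)=0$ for every face $F$ other than $C$ and
the smallest face, where $F$ is regarded as an $L_F$-cone. Then
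$\tK_*(R;C)=0$ if and only if $K_*(R[U(M)^{\cc}])\to K_*(R[M^{\cc}])$ is an
isomorphism.
\end{corollary}

\begin{proof}
List all faces except the smallest one as $C=F_1,F_2,\dots,F_s$, in order
of non-increasing dimension. By Lemma~\ref{interior},
$$
R[M^{\cc}]=R[U(M)^{\cc}]\oplus I(F_1)\oplus\cdots\oplus I(F_s).
$$
If $x\in\inte(F_k)$ and $y\in C$, then $x+y$ is in the relative interior of
a face containing $F_k$. Therefore $J_k=I(F_1)\oplus\cdots\oplus I(F_k)$ is
an ideal. Put $B_0=R[M^{\cc}]$ and $B_k=B_0/J_k$.

The homomorphism $R[H(F_k)]\to B_{k-1}$ maps $I(F_k)$ isomorphically onto
the kernel of $B_{k-1}\to B_k$. By Corollary~\ref{ideal} the maps
$B_1\to B_2\to\cdots\to B_s$ induce isomorphisms on $K$-groups, and
$B_0\to B_1$ does so if and only if $\tK_*(R;C)=0$. It remains to note that
the composite $R[U(M)^{\cc}]\to B_0\to B_s$ is an isomorphism.
\end{proof}

\section{Pyramidal descent}\label{PYRAM}

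\begin{proposition}\label{cut}
Let $C$ be an $L$-cone and $t\in L$ a non-zero element such that the line
$\RR t$ does not meet $\inte(C)$. Then
$$
C_+=C+\RR_+t,\qquad C_-=C-\RR_+t,\qquad C_0=C+\RR t
$$
are $L$-cones, and for every ring $R$ there is a long exact sequence
$$
\cdots\to\tK_i(R;C)\to\tK_i(R;C_+)\oplus\tK_i(R;C_-)\to\tK_i(R;C_0)\to\cdots.
$$
\end{proposition}

\begin{proof}
The interiors of the three cones are $\inte(C)+\RR_+t$, $\inte(C)-\RR_+t$
and $\inte(C)+\RR t$. None of them contains $0$, so the cones differ from
$V$. The union of the first two interiors is the third. Their intersection
is $\inte(C)$, by convexity. Hence
$$
0\to R[H(C)]\to R[H(C_+)]\oplus R[H(C_-)]\to R[H(C_0)]\to0
$$
is exact. By Lemma~\ref{tor}(b), Theorem~\ref{tamme} applies. The four
rings are compatibly augmented over $R$, so the copies of $K_*(R)$ split
off.
\end{proof}

\begin{theorem}\label{vanish}
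If $R$ is $K$-regular, then $\tK_*(R;C)=0$ for every $L$-cone $C$.
\end{theorem}

\begin{proof}
We use induction on $n=\rank L$, for all $K$-regular rings at once. There
are no $L$-cones when $n=0$.

\emph{Step 1. The cone $C$ contains a line.} The largest linear subspace of
$C$ is rational, so it contains a primitive vector $t\in L$. Write
$L=\ZZ t\oplus\bar L$. Then $C=\RR t\times\bar C$ for an $\bar L$-cone
$\bar C$. The ring $S=R[(\ZZ t)^{\cc}]$ is $K$-regular by \S\ref{prel}. By
induction $S[H(\bar C)]\to S$ induces isomorphisms on $K$-groups. The
inclusion $R[H(C)]\subset S[H(\bar C)]$ identifies $I(C)$ with the kernel
of this map. So $\tK_*(R;C)=0$ by Corollary~\ref{ideal}.

\emph{Step 2. The cone $C$ is spanned by a basis of $L$.} Let
$M=C\cap L\cong\ZZ_+^n$. Then $R[M^{\cc}]$ is a filtered union of
polynomial rings over $R$, and so $K_*(R)=K_*(R[M^{\cc}])$. The induction
hypothesis applies to the non-zero faces $F\neq C$. Hence $\tK_*(R;C)=0$ by
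Corollary~\ref{faces}.

\emph{Step 3. The cone $C$ contains no line.} Choose a primitive vector
$e_1\in L\cap\inte(C)$ and extend it to a basis $e_1,\dots,e_n$ of $L$.
After adding a large multiple of $e_1$ to the other vectors, the whole
basis lies in $\inte(C)$. By Step 2 the cone which it spans has vanishing
$\tK_*$. We obtain $C$ from this cone by adjoining finitely many rational
rays.

So it suffices to prove the following: if $D\subset C$ is an $L$-cone with
$\tK_*(R;D)=0$ and $t\in(C\cap L)\setminus D$, then $\tK_*(R;D+\RR_+t)=0$.
Since $C$ contains no line, $-t\notin D$. Thus $\RR t$ meets $D$ only in
$0$, and Proposition~\ref{cut} gives the exact sequence
$$
\tK_i(R;D)\to\tK_i(R;D+\RR_+t)\oplus\tK_i(R;D-\RR_+t)\to\tK_i(R;D+\RR t).
$$
The left term is zero by assumption, and the right term is zero by Step~1.
Therefore the middle term is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
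The monoid $M$ is the filtered union of its finitely generated submonoids,
and $U(M)$ is the union of their groups of units. So we may assume that $M$
is finitely generated. If $M$ is a group there is nothing to prove.
Otherwise the first claim follows from Theorem~\ref{vanish} and
Corollary~\ref{faces}.

Now let $U(M)=0$. The group $K_i(R[M^{\cc}])$ is the colimit of the copies
of $K_i(R[M])$ along the maps $(c_1)_*,(c_2)_*,\dots$, which fix $K_i(R)$.
By the first claim, $x$ has the same image in this colimit as some
$y\in K_i(R)$. Hence $(c_1\cdots c_j)_*(x)=y$ for $j\gg0$.
\end{proof}

\section{Toric varieties and polarized monoids}\label{TORIC}

Theorem~\ref{main} contains the affine part of \cite[Theorem 11.1]{Gu2}. We
turn to the projective part.

Let $R$ be commutative. Let $X$ be either the toric scheme over $R$ defined
by a finite fan, or $\Proj(R[N])$, where $N$ is a finitely generated monoid
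and $R[N]=R\oplus R_1\oplus\cdots$ is a grading for which the monomials are
homogeneous. Then $X$ is covered by finitely many charts $\Spec(R[M])$, and
all their intersections are again such charts. For $\Proj(R[N])$ the charts
are the non-vanishing loci of monomials of positive degree.

Multiplication by $c$ on the monoids defines an endomorphism of $X$ which
preserves every chart. We extend it to $X\times\Aff^1$ by the identity of
$\Aff^1$. Let $K_i(X)^{\cc}$ and $K_i(X\times\Aff^1)^{\cc}$ be the colimits
along $(c_1)_*,(c_2)_*,\dots$. The $K$-groups of schemes are those of
\cite{TT}. For quasiprojective schemes and $i\geq0$ they agree with
Quillen's.

\begin{corollary}\label{global}
If $R$ is $K$-regular, then $K_i(X)^{\cc}=K_i(X\times\Aff^1)^{\cc}$ for all
$i\in\ZZ$.
\end{corollary}

\begin{proof}
For a chart $\Spec(R[M])$, Theorem~\ref{main}, applied to $R$ and $R[T]$,
identifies the two groups with $K_i(R[U(M)^{\cc}])$ and
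$K_i(R[U(M)^{\cc}][T])$. These agree because $R[U(M)^{\cc}]$ is
$K$-regular.

We prove the equality for a union of $s$ charts by induction on $s$, as in
\cite[Proposition 4.7]{Gu2}. Write the union as $Y\cup Z$, where $Z$ is a
chart and $Y$ is a union of $s-1$ charts. Then $Y\cap Z$ is also a union of
$s-1$ charts. By \cite[Theorem 8.1]{TT} there is a natural exact sequence
$$
\cdots\to K_i(Y\cup Z)\to K_i(Y)\oplus K_i(Z)\to K_i(Y\cap Z)\to\cdots,
$$
and likewise after multiplying by $\Aff^1$. Pass to the colimit and apply
the five lemma.
\end{proof}

Finally we derive \cite[Theorem 9.3]{Gu2}, without its hypothesis on
monoids of smaller rank. We recall what is needed of its terminology.

For a finitely generated normal monoid $M$ with $U(M)=0$, let $\Phi(M)$ be
a polytopal cross section of $\RR_+M$, and put
$M_*=\{0\}\cup(M\cap\inte(\RR_+M))$. A \emph{pyramidal extension}
$M\subset N$ is, in particular, an inclusion of two such monoids with the
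same group of differences, of rank $r\geq2$. A \emph{polarized monoid}
$(t,\Gamma,N_1)$ consists of such a monoid $N_1$, a non-zero $t\in N_1$ and
a rational polytope $\Gamma\subset\Phi(N_1)$, subject to
$$
\RR_+N_1=\RR_+t+\RR_+\Gamma,\qquad
N_1\cap(\RR_+t+\RR_+F)\cong\ZZ_+\times(N_1\cap\RR_+F)
$$
for all facets $F\subset\Gamma$. To it and a field $k$, \cite[\S9]{Gu2}
attaches two subrings $\Lambda'\subset\Lambda\subset M_{2\times2}(k[N_1])$.
We only use that they contain the diagonal matrices over $k$.

\begin{corollary}\label{almost}
Let $M\subset N$ be a pyramidal extension and $z\in K_i(k[N_*])$. There is
a polarized monoid $(t,\Gamma,N_1)$ such that
\begin{itemize}
\item[(a)] $N_1\subset N_*$ and $\Gamma\subset\inte(\Phi(M))$,
\item[(b)] $\Lambda'\subset M_{2\times2}(k[M_*])$,
\item[(c)] for $j\gg0$ the element $(c_1\cdots c_j)_*(z)$ is in the image
of $K_i(\Lambda)\to K_i(M_{2\times2}(k[N_*]))=K_i(k[N_*])$.
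\end{itemize}
\end{corollary}

\begin{proof}
As in Step 3 of Theorem~\ref{vanish}, choose a basis $e_1,\dots,e_r$ of
$\gp(M)$ in $\inte(\RR_+M)$. It lies in $M_*$ because $M$ is normal. Let
$N_1$ be the free monoid which it generates, let $t=e_1$, and let $\Gamma$
be the cross section of the cone spanned by
$e_2,\dots,e_r,e_1+\cdots+e_r$. Any $r-1$ of these $r$ vectors form,
together with $t$, a basis of $\gp(M)$. So $(t,\Gamma,N_1)$ is polarized.

Since $N_1\subset M_*$, conditions (a) and (b) hold. The image in (c)
contains $K_i(k)$, because $\Lambda$ contains the diagonal matrices over
$k$. So (c) follows from Theorem~\ref{main} for the monoid $N_*$.
\end{proof}

\section{The Mayer--Vietoris sequence}\label{MV}

For completeness we prove Theorem~\ref{tamme}. The argument is Tamme's
\cite{T}, with his lax pullback written as a ring of triangular matrices;
compare also \cite{NR}. For a ring $T$, let $\DD(T)$ be the derived
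category of right $T$-modules and $\Perf(T)$ its subcategory of perfect
complexes. We use the localization theorem of Thomason and Neeman in the
following two forms.

\begin{itemize}
\item[(L1)] Let $E\in\Perf(T)$ generate the thick subcategory
$\langle E\rangle\subset\Perf(T)$ and the localizing subcategory
$\E\subset\DD(T)$. Then $\Perf(T)/\langle E\rangle\to\DD(T)/\E$ is fully
faithful \cite[Theorem 2.1]{N}.
\item[(L2)] Let $\Perf(A)\to\Perf(T)\to\Perf(B')$ be given by tensoring
with complexes of bimodules. Suppose the composite is zero, the first
functor is fully faithful, and the second identifies the Verdier quotient
with $\Perf(B')$ up to direct summands. Then the groups $K_i$, $i\in\ZZ$,
of $A$, $T$ and $B'$ form a long exact sequence \cite[\S3.2]{Sch}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{tamme}]
Put
$$
T=\begin{pmatrix}B&B'\\0&A'\end{pmatrix},\qquad
P=(B\ \ B'),\qquad Q=(0\ \ A'),\qquad N=(B'\ \ B').
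$$
The three rows are $A$-$T$-bimodules, with evident maps $Q\to P\to N$, and
$T=P\oplus Q$. Let $E=\cone(Q\to P)$. Consider the functors
$$
\iota=-\Lotimes_AE:\DD(A)\to\DD(T),\qquad
\pi=-\Lotimes_T\begin{pmatrix}B'\\B'\end{pmatrix}:\DD(T)\to\DD(B').
$$
The functor $\pi$ sends $Q\to P$ to the identity of $B'$, so $\pi\iota=0$.

\emph{Step 1.} The complex of $T$-endomorphisms of $E$ is
$A'\oplus B\to B'$, in degrees $0$ and $1$. By hypothesis the map from $A$
to this complex is a quasi-isomorphism. So $\iota$ is an equivalence from
$\Perf(A)$ to $\langle E\rangle$.

\emph{Step 2.} The complexes $\cone(B\to B')$ and $\cone(A\to A')$ of left
$A$-modules are quasi-isomorphic, and $A'\Lotimes_A-$ kills the second by
Tor-unitality. Hence this functor turns $P\to N$ into a quasi-isomorphism.
Tor-unitality also gives $A'\Lotimes_AY\simeq Y$ for every left $A'$-module
$Y$, in particular for $Q$ and $N$. Therefore
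$$
\cone(Q\to N)\simeq A'\Lotimes_A\cone(Q\to N)\simeq A'\Lotimes_AE\in\E.
$$

\emph{Step 3.} The right adjoint of $\pi$ sends $B'$ to $N$, and $Q\to N$
is the unit of the adjunction. Since $\pi$ kills $\E$, there are no
non-zero morphisms from objects of $\E$ to shifts of $N$. Together with
Step 2 this shows that $\pi$ induces isomorphisms
$$
\Hom_{\DD(T)/\E}(Q,Q[n])=\Hom_{\DD(T)}(Q,N[n])=\Hom_{\DD(B')}(B',B'[n])
$$
for all $n$. The object $Q$ generates $\Perf(T)/\langle E\rangle$ as a
thick subcategory, because $P\cong Q$ there. By (L1), $\pi$ is fully
faithful on this quotient. Its image contains $B'$.

Now (L2) gives a long exact sequence
$$
\cdots\to K_i(A)\to K_i(T)\to K_i(B')\to K_{i-1}(A)\to\cdots.
$$
By additivity, the functors $-\otimes_{A'}Q$ and $-\otimes_BP$ identify
$K_i(A')\oplus K_i(B)$ with $K_i(T)$. Under this identification $\iota$
induces the pair of natural maps, the first with a minus sign, and $\pi$
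induces the sum of the natural maps. Changing the sign on $K_i(A')$ gives
the required sequence.
\end{proof}

\end{document}
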